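# Polynomial-Time Square-Root Regret in Unknown Markov Games and Robust Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent that repeatedly plays an unknown Markov game, without seeing its opponent's actions, can learn to secure the value of the game. The same holds in a robust Markov decision process whose transitions are chosen adversarially from unknown sets. The two standard approaches each give something up: (i) V-learning is fast, but its regret bound after $K$ episodes is of order $K^{2/3}$; and (ii) the method of Appel and Kosoy reaches $\sqrt K$, but is not computationally efficient. Appel and Kosoy asked whether a polynomial-time algorithm can have regret $\tilde O(\mathrm{poly}(H,S,A)\sqrt K)$.

We answer this question affirmatively. With $S$ states in total, $A$ actions and horizon $H$, our algorithm has regret $\tilde O(H^2S^{5/4}\sqrt{AK})$ with high probability against any adaptive environment. It is model free, plays Markov policies, and uses $\tilde O(A)$ amortized operations per step whenever the regret bound is nontrivial. It covers simultaneous-move games as well as robust decision processes. It can also track a benchmark that changes over $M$ intervals, at the price of a factor $\sqrt M$.

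## 1 Introduction

An *episodic Markov game* describes an agent that moves through a sequence of states while an opponent influences its rewards and transitions. The game is *uninformed* if the agent knows neither the rules nor the actions that the opponent takes. A *robust Markov decision process (robust MDP)* is a close relative, in which nature answers each action with a distribution from an unknown set.

In these settings, regret against the best policy in hindsight can be exponential in the horizon (Tian et al. 2021). The accepted benchmark is therefore the *value*: the return that the agent could guarantee if it knew the rules.

The natural efficient method runs a bandit algorithm at every state and feeds it optimistic estimates of the values of the next states. This gives regret $\tilde O(K^{2/3})$. Informally, an adversary can keep the payoffs $\varepsilon$ below the current estimate. Each such gap takes $1/\varepsilon^2$ episodes to detect, and the estimate may have to be lowered $1/\varepsilon$ times.

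Appel and Kosoy (2025) obtained $\tilde O(\sqrt K)$ regret for robust MDPs with an inefficient algorithm. They left open whether that rate, with polynomial dependence on the other parameters, is possible in polynomial time. In this paper we show that it is.

Our algorithm does not keep its estimates optimistic at all times. Each state holds a short list of candidate values, called *bids*, and each bid has its own local regret minimizer. When the highest bid fails, the estimate drops to the next bid on the list, however far below it lies. This defeats the slow descent just described. It can also skip over the true value and mislead the states upstream. We repair such errors by adding bids, at every scale, just above the lowest recent estimate. All states do so together, on a single clock.

### 1.1 Closely Related Research

Our method is related to the algorithm of Farina and Sandholm (2021) for unknown tree-form decision problems. They create local regret minimizers as decision points are discovered and update them only along the trajectory played. They observe that exploring independently at each node has a cost that compounds with depth. They avoid this cost by making one exploration decision for the whole trajectory.

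We follow them in creating local regret minimizers on demand. Their theorem does not transfer, because unrolling a Markov game into a tree makes it exponentially large. In our algorithm, the object being explored is the value of each state, and the shared clock loosely resembles their shared coin.

Tian et al. (2021), building on V-learning (Bai, Jin, and Yu 2020), give an efficient algorithm for uninformed games with regret $\tilde O(H^2(S_0A)^{1/3}K^{2/3})$, where $S_0$ is the number of states per layer. Liu et al. (2026a) strengthen the benchmark to the *empirical* Nash value and adapt to nearly stationary opponents. Their worst-case rate is also $K^{2/3}$. When the opponent's actions are observed, efficient $\sqrt K$ regret is known, with a dependence on the number of those actions (Xie et al. 2020; Tian et al. 2021).

The bound of Appel and Kosoy (2025) is $\tilde O(H\sqrt{S_0^3AK})$ in their normalization. Besides being efficient, our algorithm has a smaller exponent on the number of states, though a larger one on $H$. It also competes with the larger benchmark that arises when moves are simultaneous.

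Very recently, Liu et al. (2026b) obtained $\tilde O(\sqrt K)$ regret for uninformed Markov games, so we do not claim the exponent $1/2$ itself as new. We have not had access to their full text and cannot compare their running time or polynomial factors with ours. Our contributions are the computational guarantee, a black-box reduction to local regret minimization, and the tracking bound.

Several ingredients have older origins. Auctioning control among sub-agents, paying each one the next winning bid, and letting newcomers bid just above incumbents are features of the Hayek machine of Baum (1999). Auctions with allowances appear in Oesterheld, Demski, and Conitzer (2023), and Appel and Kosoy use a prediction market. Refining a solution one binary digit at a time is the classical scaling technique (Gabow 1985). Our local bandit algorithm is a variant of implicit exploration (Neu 2015).

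## 2 Our Model for (Unknown) Markov Games and Robust Decision Processes

The states are partitioned into countable layers $\mathcal S_1,\dots,\mathcal S_H$, followed by a terminal layer $\mathcal S_{H+1}=\{\bot\}$. The agent has a set $\mathcal A$ of $A$ actions. The interaction lasts $K\ge2$ episodes.

In episode $k$, the environment picks an initial state $s_{k,1}\in\mathcal S_1$. Each step $t=(k,h)$, taken at a state $s_t\in\mathcal S_h$, proceeds as follows.

1. For every action $a$, the environment privately picks a distribution $P_t(\cdot\mid a)$ on $[0,1]\times\mathcal S_{h+1}$.
2. The agent draws an action $a_t$.
3. A reward and a next state $(r_t,s'_t)\sim P_t(\cdot\mid a_t)$ are revealed.

The environment's choices may depend on the entire past, including earlier steps of the same episode. We write $\mathcal G_t$ for the $\sigma$-field of everything up to and including the choice of $P_t$. We write $G_k$ for the total reward in episode $k$.

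The agent knows $H$, $K$, $\mathcal A$, and a bound $S$ on the number of distinct nonterminal states that it will visit, over all layers. It learns that a state exists only on reaching it.

## 3 Online Learning and Our Certified-Value Benchmark

Let $I$ be an interval of episodes. A function $V$ from states to $[0,H]$, with $V(\bot)=0$, is *certified on $I$* if there are distributions $x_s$ over $\mathcal A$, one per state, such that at every step $t$ of every episode in $I$,

$$
V(s_t)\le \mathbb E_{a\sim x_{s_t}}\,\mathbb E_{(r,s')\sim P_t(\cdot\mid a)}\big[r+V(s')\big]. \tag{1}
$$

For $1\le M\le K$, an *$M$-piece benchmark* is a partition of the episodes into at most $M$ intervals, together with a function certified on each. Let $V_k$ be the function for the interval containing $k$. The regret is

$$
R^K:=\sum_{k=1}^K\big(V_k(s_{k,1})-G_k\big).
$$

The benchmark may be chosen in hindsight. It includes the following cases.

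**Uninformed Markov games.** Here $P_t(\cdot\mid a)$ is induced by the opponent's current mixed action. The value of the game and a maximin policy satisfy (1), by the minimax Bellman equation. This gives the benchmark of Tian et al. (2021), with $M=1$. The empirical Nash value of Liu et al. (2026a) restricts the minimum in that equation to the mixed actions that the opponent used, so it also satisfies (1).

**Robust MDPs.** Here $P_t(\cdot\mid a)$ belongs to an unknown compact set $\mathcal M(s_t,a)$. Nature may respond to the agent's action, since it specifies a separate distribution for each one. The robust value

$$
V(s)=\max_a\min_{P\in\mathcal M(s,a)}\mathbb E_P[r+V(s')]
$$

satisfies (1) with $x_s$ concentrated on a maximizer. This gives the benchmark of Appel and Kosoy (2025), again with $M=1$.

**Changing environments.** If the game itself changes at most $M-1$ times, the values of the successive games form an $M$-piece benchmark. The opponent remains arbitrary throughout.

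## 4 Algorithm for Unknown Markov Games and Robust Decision Processes

From now on, rewards, returns and benchmarks are divided by $H$, so that $V$ takes values in $[0,1]$. Only Theorems 1 and 2 and their discussion use the original units.

The algorithm takes $M$ and a constant $\Gamma\ge1$ that describes the quality of the local regret minimizers. Let $L:=\lceil\log_2K\rceil$, and let $q$ be the smallest power of two with $q\ge3L\sqrt S$. Set

$$
W:=24LHSq,\qquad U:=\Big\lceil S^{1/4}\sqrt{\Gamma K/M}\,\Big\rceil,\qquad \delta_i:=2^{-i}.
$$

A *bidder* is a triple $(s,i,\theta)$. Here $s$ is a state, $i\in\{1,\dots,L\}$ is a *level*, and the *bid* $\theta\in(0,1]$ is a multiple of $\delta_i$.

Initially no bidder is *enrolled*. An enrolled bidder is either *active* or *suspended*. It stores a real *deficit*, a count of *demerits*, and a local bandit regret minimizer over $\mathcal A$, which is created when first needed.

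The algorithm also keeps a *clock*. Its reading at the start of episode $k$ is $c_k$, with $c_1=0$. A *level-$i$ epoch* is a maximal nonempty interval of episodes on which $\lfloor c_k/2^i\rfloor$ is constant.

Each episode has three phases.

### 4.1 Rollout Phase: Letting the Highest Bidder Play

At the start of episode $k$, each state has a *price* $v_k(s)$:

- $v_k(\bot)=0$;
- $v_k(s)=1$ if $s\neq\bot$ was not visited before episode $k$;
- otherwise, $v_k(s)$ is the highest bid of an active bidder at $s$, or $0$ if there is none.

When the agent reaches $s$, the highest active bidder there *wins*, with ties broken by level. The winner's regret minimizer picks the action. If there is no active bidder, the agent plays a fixed action.

Nothing is updated during the rollout, so the agent follows a Markov policy determined before the episode.

### 4.2 Regret Update Phase: Settling the Accounts

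The *payoff* of step $t$ in episode $k$ is

$$
y_t:=r_t+v_k(s'_t)\in[0,2].
$$

If the step had a winner $(s_t,i,\theta)$, its regret minimizer receives $y_t$ as feedback, and $\theta-y_t$ is added to its deficit. If the deficit now exceeds $\Gamma/\delta_i$, the bidder is suspended and the clock advances by $2^i/W$.

In addition, the clock advances by $1/U$ in every episode.

### 4.3 Exploration Phase: Closing an Epoch

If $\lfloor c_{k+1}/2^i\rfloor>\lfloor c_k/2^i\rfloor$, the current level-$i$ epoch is *closed*. This means doing the following, in order, at every state $s$ visited so far.

1. **Retire.** Sort the suspended level-$i$ bidders at $s$ by bid. Give one demerit to each of them except the lowest $6Hq$. A bidder with $q$ demerits ceases to be enrolled.
2. **Enroll.** Let $\underline v(s)$ be the lowest price of $s$ over the episodes of the epoch. Enroll, with no demerits, each unenrolled bidder $(s,i,\theta)$ such that
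$$
\underline v(s)<\theta\le\underline v(s)+6H\delta_i .
$$
3. **Reset.** Make every enrolled level-$i$ bidder at $s$ active, with zero deficit and a fresh regret minimizer. Demerits are kept.

**Observation 1.** *Apart from the local regret minimizers, the algorithm performs $\tilde O(HK+HSK/U)$ arithmetic and dictionary operations in total. This is always polynomial, and it is $\tilde O(1)$ per step when $K\ge MS^{3/2}$.*

## 5 Guarantees on Regret

This section states the results and the main steps of the argument. Complete proofs are in Appendix B.

For a step $t$ of episode $k$, the expected payoff of action $a$ is

$$
g_t(a):=\mathbb E_{(r,s')\sim P_t(\cdot\mid a)}[r+v_k(s')].
$$

We require that every local regret minimizer of level $i$, over its first $n$ rounds $t_1,\dots,t_n$ and for every $n$, satisfy

$$
\max_{a\in\mathcal A}\sum_{m=1}^n\big(g_{t_m}(a)-y_{t_m}\big)\le n\delta_i+\frac{\Gamma}{\delta_i}. \tag{2}
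$$

The analysis compares both the returns and the benchmark with the price of the initial state.

First, the prices are not much higher than the returns. The difference between them telescopes into the bidders' deficits, and the retirement rule limits how often a deficit can be incurred again.

**Proposition 1.** *On every run,*

$$
\sum_{k=1}^K\big(v_k(s_{k,1})-G_k\big)\le S+234\,L^2HS^{3/2}\,\frac{\Gamma K}{U}.
$$

Second, the prices are not much lower than the benchmark. Rounding a certified function down at level $i$, with a little slack, gives one *reference bid* per state. No reference bidder is suspended as long as all prices stay at or above the reference bids.

Hence the first price in an epoch to fall below its reference bid belongs to a state whose reference bidder is missing. If the next coarser level is accurate during that epoch, the missing bidder lies in the enrollment window. Few epochs at each level can therefore be underpriced.

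**Proposition 2.** *Suppose that (2) holds and that $V$ is certified on an interval $I$. Then*

$$
\sum_{k\in I}\big(V(s_{k,1})-v_k(s_{k,1})\big)\le \frac{3H|I|}{K}+36\,L^2HSU.
$$

Adding the two propositions gives a bound for any choice of local regret minimizers.

**Theorem 1.** *On every run on which (2) holds, and for every $M$-piece benchmark,*

$$
R^K\le310\,L^2H^2S^{5/4}\sqrt{M\Gamma K}.
$$

The reduction preserves the local rate. Suppose that the local regret after $n$ rounds is at most $\rho n^\alpha$, with $\alpha\ge1/2$. Since $n\le K$, condition (2) holds with $\Gamma=\max\{1,\rho^2K^{2\alpha-1}/4\}$, and the overall regret grows as $K^\alpha$ up to logarithms.

We now instantiate Theorem 1 with a concrete bandit algorithm.

**Theorem 2.** *Let $p\in(0,1)$, $\iota:=\ln\big((A+1)HK/p\big)$ and $\Gamma:=24A\iota$, and use the local regret minimizers of Appendix B.4. Against any environment, with probability at least $1-p$, every $M$-piece benchmark satisfies*

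$$
R^K\le1520\,L^2H^2S^{5/4}\sqrt{MAK\iota}.
$$

*The total number of operations is $\tilde O(AHK+HSK/U)$.*

Taking $M=1$ and $p=1/K$ gives expected regret $\tilde O(H^2S^{5/4}\sqrt{AK})$ in polynomial time. This resolves the question of Appel and Kosoy (2025).

Some authors replace $G_k$ by its conditional expectation in the definition of regret. By the Azuma–Hoeffding inequality, this adds at most $H\sqrt{2K\ln(1/p)}$, except with a further probability $p$.

The dependence on $M$, $A$ and $K$ is optimal up to logarithms. Already for $H=S=1$, applying the bandit lower bound of Auer et al. (2002) to $M$ independent intervals gives $\Omega(\sqrt{MAK})$ when $A\ge2$ and $K\ge MA$.

## 6 Conclusions and Future Research

We gave a polynomial-time algorithm with $\tilde O(\sqrt K)$ regret for unknown robust MDPs and uninformed Markov games. It keeps no transition model and solves no planning problem. It consists of local bandit algorithms, coordinated by prices and one clock.

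We do not claim that the factor $H^2S^{5/4}$ is optimal, and we do not know the best factor achievable in polynomial time. Our bound improves on the $K^{2/3}$ bound only when $K$ exceeds a polynomial in the other parameters. We have not optimized constants or run experiments. Our rounding argument uses the finite horizon, so an extension to average-reward games would need a further idea.

## References

Appel, A.; and Kosoy, V. 2025. Regret Bounds for Robust Online Decision Making. *COLT*. arXiv:2504.06820.

Auer, P.; Cesa-Bianchi, N.; Freund, Y.; and Schapire, R. E. 2002. The Nonstochastic Multiarmed Bandit Problem. *SIAM Journal on Computing* 32(1).

Bai, Y.; Jin, C.; and Yu, T. 2020. Near-Optimal Reinforcement Learning with Self-Play. *NeurIPS*.

Baum, E. B. 1999. Toward a Model of Intelligence as an Economy of Agents. *Machine Learning* 35.

Farina, G.; and Sandholm, T. 2021. Model-Free Online Learning in Unknown Sequential Decision Making Problems and Games. *AAAI*. arXiv:2103.04539.

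Gabow, H. N. 1985. Scaling Algorithms for Network Problems. *Journal of Computer and System Sciences* 31(2).

Liu, J.; Luo, H.; Zhang, Z.; and Ratliff, L. J. 2026a. Online Learning for Uninformed Markov Games: Empirical Nash-Value Regret and Non-Stationarity Adaptation. *COLT*. arXiv:2602.07205.

Liu, J.; Luo, H.; Ratliff, L. J.; and Zhang, Z. 2026b. Near-Optimal $\sqrt K$-Regret for Online Learning in Uninformed Markov Games. arXiv:2611.01649.

Neu, G. 2015. Explore No More: Improved High-Probability Regret Bounds for Non-Stochastic Bandits. *NeurIPS*.

Oesterheld, C.; Demski, A.; and Conitzer, V. 2023. A Theory of Bounded Inductive Rationality. *TARK*.

Tian, Y.; Wang, Y.; Yu, T.; and Sra, S. 2021. Online Learning in Unknown Markov Games. *ICML*. arXiv:2010.15020.

Xie, Q.; Chen, Y.; Wang, Z.; and Yang, Z. 2020. Learning Zero-Sum Simultaneous-Move Markov Games Using Function Approximation and Correlated Equilibrium. *COLT*.

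## A Summary of Parameters

| Symbol | Value | Role |
|---|---|---|
| $L$ | $\lceil\log_2K\rceil$ | number of levels |
| $\delta_i$ | $2^{-i}$ | spacing of level-$i$ bids |
| $\Gamma/\delta_i$ | see (2) | deficit allowed to a bidder in one epoch |
| $q$ | power of two in $[3L\sqrt S,\,6L\sqrt S)$ | demerits that cause retirement |
| $W$ | $24LHSq$ | a level-$i$ suspension advances the clock by $2^i/W$ |
| $U$ | $\lceil S^{1/4}\sqrt{\Gamma K/M}\rceil$ | an episode advances the clock by $1/U$ |

## B Analysis and Proofs

Sections B.1–B.3 are deterministic and concern one fixed run. For bookkeeping, we close every epoch that is still open after episode $K$. This does not affect play.

Let $C:=c_{K+1}$ be the final reading of the clock, and let $N_i$ be the total number of level-$i$ suspensions. Let $E_i$ be the number of level-$i$ epochs other than the first. Distinct epochs have distinct values of $\lfloor c_k/2^i\rfloor$, so

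$$
2^iE_i\le C. \tag{3}
$$

Within a level-$i$ epoch, the set of enrolled level-$i$ bidders is fixed. Each of them starts the epoch active, and stays suspended once it is suspended.

### B.1 Relationship Between the Clock and the Suspensions

**Lemma 1.** *For all levels $i$ and $i'$:*

*(a) If $i'\le i$, each level-$i'$ epoch lies inside one level-$i$ epoch.*

*(b) A level-$i$ epoch has at most $U2^i$ episodes.*

*(c) At most $W2^{i'-i}+H$ level-$i$ suspensions occur in any level-$i'$ epoch.*

*Proof.* Part (a) holds because dyadic intervals are nested.

For (b), the readings $c_k$ in the epoch lie in a half-open interval of length $2^i$ and are at least $1/U$ apart.

For (c), the episodes of the epoch other than the last advance the clock by less than $2^{i'}$ in total. They therefore contain at most $W2^{i'-i}$ level-$i$ suspensions. The last episode contains at most $H$. ∎

**Lemma 2.** *For every level, $N_i\le12HSq\,E_i$. Moreover, $C\le2K/U$.*

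*Proof.* No level-$i$ bidder is enrolled during the first level-$i$ epoch. In each of the other $E_i$ epochs, at each state, all but at most $6Hq$ of the suspensions result in a demerit. So at most $6HSqE_i$ suspensions carry no demerit.

Charge each demerit to the most recent enrollment of its recipient. An enrollment is charged at most $q$ times. Every charged enrollment occurs at one of the first $E_i$ closings, and each closing enrolls at most $6H$ bidders per state. So there are at most $6HSqE_i$ demerits, and the first claim follows.

By the first claim, (3), and the definition of $W$,

$$
C=\frac KU+\sum_{i=1}^L\frac{2^iN_i}{W}\le\frac KU+\frac{12LHSq}{W}\,C=\frac KU+\frac C2 .
$$

Since $C$ is finite, the second claim follows. ∎

### B.2 Relationship Between Prices and Returns

*Proof of Proposition 1.* Prices are fixed during an episode and $v_k(\bot)=0$. Summing over the steps $t$ of episode $k$ therefore gives

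$$
v_k(s_{k,1})-G_k=\sum_{t}\big(v_k(s_t)-y_t\big).
$$

A step without a winner is either a first visit or a visit at price $0$. First visits contribute at most $S$ in total. Visits at price $0$ contribute at most $0$.

Group the remaining steps by their winner and by the epoch of that winner's level. Each group sums to the winner's deficit at the end of the epoch. A step adds at most $1$ to a deficit, and a suspended bidder does not win. Hence a level-$i$ group sums to at most

$$
\Gamma2^i+1\le\tfrac32\Gamma2^i.
$$

At a given state and in a given level-$i$ epoch, at most one level-$i$ bidder wins without being suspended. Indeed, if two such bidders are never suspended, the higher one is active throughout the epoch, so the lower one never wins. The number of level-$i$ groups is thus at most $N_i+SE_i\le13HSqE_i$.

By (3) and Lemma 2, all the groups together contribute at most

$$
\sum_{i=1}^L\tfrac32\Gamma\cdot13HSq\cdot2^iE_i\le39\,LHSq\,\frac{\Gamma K}{U}.
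$$

Substituting $q<6L\sqrt S$ completes the proof. ∎

### B.3 Relationship Between Prices and the Benchmark

Assume (2). Fix an interval $I$ and a function $V$ certified on $I$, with distributions $x_s$.

For every integer $i\le L$, including $i\le0$, and every $s\in\mathcal S_h$ with $h\le H+1$, define the *reference bid*

$$
\theta_i(s):=\delta_i\Big\lfloor\frac{V(s)}{\delta_i}\Big\rfloor-2(H-h+1)\,\delta_i .
$$

In particular, $\theta_i(\bot)=0$. When $i\ge1$ and $\theta_i(s)>0$, the triple $(s,i,\theta_i(s))$ is a bidder. We call it a *reference bidder*.

**Lemma 3.** *For every $i$ and every state $s$,*

$$
V(s)-3H\delta_i\le\theta_i(s)\le V(s). \tag{4}
$$

*At every step $t$ of an episode in $I$,*

$$
\mathbb E_{a\sim x_{s_t}}\mathbb E_{(r,s')\sim P_t(\cdot\mid a)}\big[r+\theta_i(s')\big]\ge\theta_i(s_t)+\delta_i. \tag{5}
$$

*Proof.* Rounding loses less than $\delta_i$, and $2H+1\le3H$. This gives (4).

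If $s_t\in\mathcal S_h$ and $s'\in\mathcal S_{h+1}$, then

$$
\theta_i(s')\ge V(s')-\big(2(H-h)+1\big)\delta_i,\qquad
\theta_i(s_t)\le V(s_t)-\big(2(H-h)+2\big)\delta_i .
$$

Combining these inequalities with (1) gives (5). ∎

Call an episode $k\in I$ *$i$-safe* if $v_k(s)\ge\theta_i(s)$ for all states $s$. For $i\le0$, all reference bids are nonpositive, so every episode in $I$ is $i$-safe. Call an epoch *inner* if it is contained in $I$.

**Lemma 4.** *Consider an inner level-$i$ epoch in which every episode is $(i-1)$-safe but some episode is not $i$-safe. Then a level-$i$ reference bidder is newly enrolled when the epoch closes.*

*Proof.* Let $k$ be the first episode of the epoch that is not $i$-safe, and choose $s$ with $v_k(s)<\theta_i(s)$. Then $0\le v_k(s)<\theta_i(s)\le1$. So $s$ is a nonterminal state that has already been visited, the reference bidder $(s,i,\theta_i(s))$ exists, and that bidder is not active in episode $k$.

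We claim that it is not enrolled during the epoch. Otherwise, it was suspended in an episode of the epoch before $k$, after winning some number $n$ of steps $t_1,\dots,t_n$ in the epoch. All those steps lie in $i$-safe episodes, so (5) gives

$$
\mathbb E_{a\sim x_s}\big[g_{t_m}(a)\big]\ge\theta_i(s)+\delta_i\qquad(m=1,\dots,n).
$$

These steps are the first $n$ rounds of the bidder's current regret minimizer. By (2),

$$
\sum_{m=1}^n y_{t_m}\ge n\big(\theta_i(s)+\delta_i\big)-n\delta_i-\frac\Gamma{\delta_i}=n\theta_i(s)-\frac{\Gamma}{\delta_i}.
$$

Its deficit was therefore at most $\Gamma/\delta_i$, which contradicts its suspension. This proves the claim.

Every episode of the epoch is $(i-1)$-safe. Using (4) and $\delta_{i-1}=2\delta_i$, we get

$$
\theta_i(s)-6H\delta_i\le V(s)-3H\delta_{i-1}\le\theta_{i-1}(s)\le\underline v(s)<\theta_i(s).
$$

So the reference bidder lies in the enrollment window, and it is enrolled at the closing. ∎

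A reference bidder can be retired and later enrolled again. The next lemma shows that this is rare. Retirement requires many suspensions far below the reference bid. These can occur only while a much coarser level is unsafe, and the clock ends coarse epochs after few suspensions.

Let $B_i$ be the number of level-$i$ epochs containing an episode of $I$ that is not $i$-safe. Set $B_i:=0$ for $i\le0$.

**Lemma 5.** *For every level, $B_i\le6LS$.*

*Proof.* Let $D_i$ be the number of demerits given to level-$i$ reference bidders at closings of inner epochs. The epochs counted by $B_i$ fall into three classes.

- At most two are not inner.
- At most $B_{i-1}$ are inner and contain an episode that is not $(i-1)$-safe, by Lemma 1(a).
- Each of the others ends with the enrollment of a level-$i$ reference bidder, by Lemma 4.

At most $S$ level-$i$ reference bidders belong to visited states. Between two enrollments of the same bidder at closings of inner epochs, it receives $q$ demerits. The inner epochs are consecutive, so all these demerits are counted by $D_i$. The third class thus has at most $S+D_i/q$ members, and

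$$
B_i\le2+B_{i-1}+S+\frac{D_i}q. \tag{6}
$$

We now bound $D_i$. Write $q=2^j$, where $j\ge1$.

Suppose that the reference bidder at $s$ receives a demerit at the closing of an inner epoch. Then at least $6Hq$ level-$i$ bidders at $s$ with lower bids were suspended in that epoch. Their bids are distinct multiples of $\delta_i$, so at least $3Hq$ of them have a bid $\theta$ satisfying

$$
\theta<\theta_i(s)-3Hq\delta_i\le V(s)-3H\delta_{i-j}\le\theta_{i-j}(s).
$$

A bidder is suspended only in an episode in which it wins, and in that episode the price of its state equals its bid. Each of these $3Hq$ suspensions therefore occurs in an episode of $I$ that is not $(i-j)$-safe. In particular, $D_i=0$ if $i\le j$.

Different demerits counted by $D_i$ concern different pairs of a state and an epoch, so they yield disjoint sets of suspensions. By Lemma 1(c),

$$
3Hq\,D_i\le B_{i-j}\Big(\frac Wq+H\Big)\le25\,LHS\,B_{i-j}.
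$$

Since $q^2\ge9L^2S$, it follows that $D_i/q\le B_{i-j}/L$.

Put $\bar B_i:=\max_{i'\le i}B_{i'}$. Then (6) gives

$$
\bar B_i\le\Big(1+\frac1L\Big)\bar B_{i-1}+3S,\qquad \bar B_0=0.
$$

Consequently,

$$
\bar B_L\le3LS\Big(\big(1+\tfrac1L\big)^L-1\Big)\le3(e-1)LS\le6LS. \qquad\blacksquare
$$

*Proof of Proposition 2.* By (4), an $L$-safe episode contributes at most $3H\delta_L\le3H/K$.

For any other episode of $I$, let $i\ge1$ be the smallest level at which it is not safe. The episode is $(i-1)$-safe, so it contributes at most $3H\delta_{i-1}=6H\delta_i$.

By Lemmas 1(b) and 5, at most $6LS\cdot U2^i$ episodes of $I$ are not $i$-safe. The sum is therefore at most

$$
\frac{3H|I|}K+\sum_{i=1}^L6H\delta_i\cdot6LS\cdot U2^i=\frac{3H|I|}K+36L^2HSU. \qquad\blacksquare
$$

### B.4 The Local Regret Minimizers

A level-$i$ regret minimizer uses the rate $\eta:=\delta_i/(4A)$. It keeps a weight $w(a)$ for each action, initially $1$, and draws $a_t$ from the distribution $\pi_t$ proportional to $w$.

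On receiving $y_t\in[0,2]$, it sets $\ell_t:=1-y_t/2$ and updates only the action played:

$$
w(a_t)\leftarrow\frac{w(a_t)}{1+\eta\ell_t/\pi_t(a_t)}.
$$

Each round takes $O(A)$ operations.

**Lemma 6.** *With probability at least $1-p$, condition (2) holds with $\Gamma=24A\iota$ for all the regret minimizers that the algorithm uses.*

*Proof.* At most $HK$ regret minimizers are used. Number them in order of first use, and fix one number. Whether that minimizer acts at step $t$ is $\mathcal G_t$-measurable. When it acts, its rate and its distribution are also $\mathcal G_t$-measurable. All sums and products below range over its rounds so far, and $n$ is the number of those rounds.

Define

$$
\hat\ell_t(a):=\frac{\ell_t\mathbf 1[a_t=a]}{\pi_t(a)},\qquad
\bar\ell_t(a):=1-\frac{g_t(a)}2,\qquad
\zeta_t:=\frac{\eta^2\ell_t^2}{\pi_t(a_t)+\eta\ell_t}.
$$

One update multiplies the total weight by

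$$
1-\frac{\eta\ell_t\,\pi_t(a_t)}{\pi_t(a_t)+\eta\ell_t}=1-\eta\ell_t+\zeta_t\le e^{-\eta\ell_t+\zeta_t}.
$$

The total weight starts at $A$ and is always at least $w(a)=\prod_t(1+\eta\hat\ell_t(a))^{-1}$. Hence, for every $a$,

$$
\eta\sum_t\ell_t\le\ln A+\sum_t\zeta_t+\sum_t\ln\big(1+\eta\hat\ell_t(a)\big). \tag{7}
$$

We have $\mathbb E[\hat\ell_t(a)\mid\mathcal G_t]=\bar\ell_t(a)$ and $\mathbb E[\zeta_t\mid\mathcal G_t]\le A\eta^2$. Also $0\le\zeta_t\le1$, so $e^{\zeta_t}\le1+2\zeta_t$. It follows that the $A+1$ processes

$$
\prod_t\big(1+\eta\hat\ell_t(a)\big)e^{-\eta\bar\ell_t(a)}\quad(a\in\mathcal A),
\qquad
\prod_te^{\zeta_t-2A\eta^2}
$$

are nonnegative supermartingales that start at $1$.

Ville's inequality states that such a process ever reaches $\lambda$ with probability at most $1/\lambda$. So, except with probability $(A+1)e^{-\iota}=p/(HK)$, all of them stay below $e^\iota$ at all times.

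On that event, (7) gives, for every $a$ and $n$,

$$
\eta\sum_t\big(\ell_t-\bar\ell_t(a)\big)\le3\iota+2A\eta^2n .
$$

Since $g_t(a)-y_t=2(\ell_t-\bar\ell_t(a))$, we obtain

$$
\sum_t\big(g_t(a)-y_t\big)\le4A\eta n+\frac{6\iota}\eta=n\delta_i+\frac{24A\iota}{\delta_i}.
$$

A union bound over the $HK$ numbers finishes the proof. ∎

### B.5 Regret Analysis for the Overall Algorithm

*Proof of Theorem 1.* Apply Proposition 2 to each interval of the benchmark, and add Proposition 1. In the original units, this gives

$$
\frac{R^K}{H}\le3H+S+36L^2HSMU+234L^2HS^{3/2}\frac{\Gamma K}U .
$$

Let $u:=S^{1/4}\sqrt{\Gamma K/M}$. Since $u\ge1$, we have $u\le U\le2u$. The four terms are therefore at most $3$, $1$, $72$ and $234$ times $L^2HS^{5/4}\sqrt{M\Gamma K}$, respectively. These constants sum to $310$. ∎

*Proof of Theorem 2.* Combine Theorem 1 with Lemma 6, and use $310\sqrt{24}<1520$. The event in Lemma 6 does not refer to any benchmark, so the bound holds for all benchmarks at once.

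The operation count follows from Observation 1 and the $O(A)$ cost of a local round. ∎

### B.6 Implementation with an Unknown State Space

*Proof of Observation 1.* Unvisited states have price $1$ and no bidders, so they need no storage.

For each visited state and each level, keep the enrolled bidders and the active bidders in balanced search trees. Also keep the lowest price in the current epoch and a list of the bidders that have won in it. Each tree has at most $2^L$ entries, so a tree operation costs $O(L)$.

A price changes only after a first visit, a suspension at that state, or a closing. Recomputing it and updating the $L$ running minima takes $\tilde O(1)$ operations. The rollout and update phases therefore cost $\tilde O(HK)$ in total.

A closing uses $\tilde O(HS)$ operations for enrollments and prices. It uses a further $\tilde O(1)$ operations for each bidder that won during the epoch, since no other bidder needs a demerit or a reset. This last cost sums to $\tilde O(HK)$ over the run.

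The algorithm performs at most $\sum_{i=1}^LC/2^i\le C\le2K/U$ closings, by Lemma 2. The total cost is thus $\tilde O(HK+HSK/U)$.

Finally, $S/U\le S^{3/4}\sqrt{M/K}$, which is at most $1$ when $K\ge MS^{3/2}$. For smaller $K$, the bound in Theorem 2 exceeds the trivial bound $HK$. ∎
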